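# Short proofs of the Bickel–Gorkin level set theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel and Gorkin proved the level set Crouzeix inequality for compressed shifts in several cases, by a variety of methods. We prove their theorems, with weaker hypotheses, from one lemma on chords of the unit circle and elementary function theory. The proofs do not use Crouzeix's theorem or its methods. They also show that the numerical range of a unicritical compressed shift of any degree $n$ contains a pseudohyperbolic disk of radius $\cos\frac{\pi}{n+1}$, as had been conjectured. An independent last section proves the level set inequality in all cases, in a stronger form.

## 1. Introduction

Blaschke products are finite and nonconstant throughout. For $a\in\mathbb D$ put $b_a(z)=(z-a)/(1-\bar az)$. A *pseudohyperbolic disk of radius $r$* is a set $\{|b_a|<r\}$. A Blaschke product is *unicritical* if it is a unimodular multiple of a power of some $b_a$. We write $\Omega_r^B=\{|B|<r\}$.

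Fix a Blaschke product $\Theta$ of degree $n\ge2$. Let $S$ be the compression of multiplication by $z$ to $K_\Theta=H^2\ominus\Theta H^2$. Its numerical range
$$W=\{\langle zf,f\rangle : f\in K_\Theta,\ \|f\|=1\}$$
is a compact convex subset of $\mathbb D$. Inner products are those of $L^2(\mathbb T)$. Put
$$\rho_n=\cos\frac{\pi}{n+1}.$$

Bickel and Gorkin [BG] conjectured that every Blaschke product $B$ with $\deg B<n$ satisfies
$$\max_W|B|\ge\tfrac12. \tag{1}$$
Their main results are contained in the next three theorems.

**Theorem 1.** *Let $\deg B<n$. Then (1) holds in each of the following cases:*

- (i) *$W$ contains a pseudohyperbolic disk of radius $2^{-1/(n-1)}$;*
- (ii) *$\deg B=2$ and $n\ge6$;*
- (iii) *$B(0)=0$, $|B'(0)|\ge 2\sqrt2/3$, $0\in W$ and $n\ge3$;*
- (iv) *$\deg B=2$ and $\Omega^B_{1/2}$ has two components;*
- (v) *$B$ is unicritical;*
- (vi) *$\Theta$ is unicritical.*

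**Theorem 2.** *If $B,C$ are Blaschke products, $\deg C\le\deg B$, and $\Omega_r^B\subseteq\Omega_r^C$ for some $r\in(0,1)$, then $C/B$ is a unimodular constant.*

**Theorem 3.** *If $\Theta$ is unicritical, then $W$ contains a pseudohyperbolic disk of radius $\rho_n$.*

### Previous proofs

Theorem 1 is [BG, Theorems 1.4, 1.5 and Corollary 5.5], where (iii) requires $n\ge9$ and (vi) requires $n\le4$. The proofs there use Theorem 2, Fuss's formula, the realization of Poncelet circles as boundaries of numerical ranges, a containment theorem of Gau and Wu, and Crouzeix's inequality for disks.

Crouzeix's conjecture was proved in 2026 by Jin [J] and by Lorist and Schwenninger [LS]; see [O, PT] for its complete form. Since $\|B(S)\|=1$, this gives (1) in all cases. The simplest earlier route to Theorem 1 that I know goes through [LS]. It takes a smooth convex neighbourhood of $W$, builds a dilation from the operator-valued double-layer potential, and applies a telescoping estimate involving all powers of the operator. It proves far more than Theorem 1.

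Theorems 2 and 3 are not covered by those papers. Theorem 2 is [BG, Theorem 1.3] with its corollary. It is proved there by a limiting Rouché argument and an extension of the Horwitz–Rubel theorem. Theorem 3 was known for $n\le4$ [BG, Theorems 1.6 and 5.3, Example 6.2], with numerical root finding for $n=4$, and for $n=5$ [BC+, Theorem 2.1]. The general statement is [BC+, Conjecture 2.4], and it answers [BG, Question 1].

### What is new

The main simplification is the inequality
$$\max_W|\varphi|\ge\rho_n\qquad\text{for every automorphism $\varphi$ of }\mathbb D. \tag{2}$$
Its proof needs one test function, the pigeonhole principle and the triangle inequality. Cases (ii)–(v) follow from it in a few lines each, and (i) is Jensen's formula. The same test function gives Theorem 3, and hence (vi), in every degree. Theorem 2 takes one application of the maximum principle. No operator norm is estimated, and no dilation, layer potential or machine computation occurs.

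Section 6, which is not needed for Theorems 1–3, proves the following.

**Theorem 4.** *Every Blaschke product $B$, of any degree, satisfies $\max_W|B|\ge2^{-\deg B/(n-1)}$.*

This contains the whole conjecture (1). Applying Crouzeix's theorem to powers of $B$ gives the same bound when $\deg B$ divides $n-1$. To my knowledge the other cases are new. I do not reprove Crouzeix's inequality itself, or the spectral-set estimates of [BG, §5] that it has superseded.

### Standard facts

We may assume that $\Theta=P/Q$, where $P=\prod_{j=1}^n(z-a_j)$ and $Q=\prod_{j=1}^n(1-\bar a_jz)$. Then
$$K_\Theta=\{N/Q: N\text{ is a polynomial of degree}<n\}.$$
Write $\mathbb E$ for the mean over $\lambda\in\mathbb T$. For $a,z\in\mathbb D$ and $0<r<1$,
$$1-|b_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}, \tag{3}$$
and, by Jensen's formula,
$$\mathbb E\log|b_a(r\lambda)|=\log\max(r,|a|). \tag{4}$$

## 2. Chords

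Put $F=z\Theta$. The following lemma is the easy part of the Poncelet property found by Gau and Wu [GW] and Mirman [M]. We prove it directly.

**Lemma.** *If $u\ne v$ lie on $\mathbb T$ and $F(u)=F(v)$, then the chord $[u,v]$ meets $W$.*

*Proof.* The function $f=\dfrac{F-F(u)}{(z-u)(z-v)}$ is a nonzero element of $K_\Theta$. Let $w=\langle zf,f\rangle/\|f\|^2\in W$. On $\mathbb T$ we have $z+uv\bar z-u-v=\bar z(z-u)(z-v)$, so
$$(w+uv\bar w-u-v)\|f\|^2=\langle\Theta-F(u)\bar z,\ f\rangle=0 .$$
Thus $w$ lies on the line through $u$ and $v$, and $|w|<1$. ∎

*Proof of (2).* We have $|\varphi|=|b_a|$ for some $a\in\mathbb D$. The equation $F=1$ has $n+1$ distinct solutions on $\mathbb T$. Two of them, $u$ and $v$, subtend an angle of at most $2\pi/(n+1)$ at $a$. By the Lemma, $W$ contains a point $w=su+(1-s)v$ with $0\le s\le1$. Projecting $w-a$ onto the bisector of that angle gives
$$
\begin{aligned}
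|w-a|&\ge\rho_n\big(s|u-a|+(1-s)|v-a|\big)\\
&=\rho_n\big(s|1-\bar au|+(1-s)|1-\bar av|\big)\ \ge\ \rho_n|1-\bar aw|. \qquad\blacksquare
\end{aligned}
$$

For $\varphi(z)=z$, inequality (2) is a known consequence of [GW]. For $\Theta=z^n$, the set $W$ is the disk $|z|\le\rho_n$ [HH], so both (2) and Theorem 3 are sharp.

## 3. Proof of Theorem 1

**Case (i).** Suppose that $W$ contains $\{|b_a|<r\}$, and hence its closure. Apply (4) to each factor of the Blaschke product $B\circ b_a^{-1}$. The mean of $\log|B\circ b_a^{-1}|$ on $|z|=r$ is at least $\deg B\cdot\log r$, so
$$\max_W|B|\ge r^{\deg B}. \tag{5}$$
Take $r=2^{-1/(n-1)}$.

**Cases (ii) and (iv).** Here $n\ge3$. Choose an automorphism $\varphi$ that sends the zeros of $B$ to $\pm s$, where $0\le s<1$. Then
$$|B|=|b_s(\varphi)|\,|b_{-s}(\varphi)|=|b_{s^2}(\varphi^2)|,$$
where $\varphi^2$ is the pointwise square. Suppose that $|B|<\frac12$ on $W$.

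First let $s^2\ge\frac12$. Where $\varphi=iy$ is purely imaginary, $|B|=(s^2+y^2)/(1+s^2y^2)\ge\frac12$. So $\operatorname{Re}\varphi$ has constant sign on $W$, say positive. By (3), $|b_s(\varphi)|\le|b_{-s}(\varphi)|$ on $W$. Hence $|b_s(\varphi)|^2<\frac12\le\rho_n^2$ on $W$, contradicting (2).

Now let $s^2<\frac12$. The Euclidean disk $\Delta=\{|b_{s^2}|<\frac12\}$ has a diameter with endpoints $(s^2\pm\frac12)/(1\pm\frac12s^2)$. So it contains $0$ and lies in $\{|z|<\frac45\}$. The set $\varphi(\Omega^B_{1/2})=\{z:z^2\in\Delta\}$ is therefore star-shaped, which excludes (iv). Also $|\varphi|^2<\frac45<\cos^2\frac\pi7$ on $W$, which contradicts (2) in case (ii).

**Case (iii).** As in [BG], apply the Schwarz–Pick lemma to $B(z)/z$. For $|z|=1/\sqrt2$ it gives
$$|B(z)|\ge|z|\,\frac{\frac{2\sqrt2}3-|z|}{1-\frac{2\sqrt2}3|z|}=\frac12 .$$
The convex set $W$ contains $0$ and, by (2), a point of modulus at least $\rho_3=1/\sqrt2$. So it meets this circle.

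**Cases (v) and (vi).** In both cases $\max_W|B|\ge\rho_n^{\deg B}$. For (v) this is (2). For (vi) it follows from (5) and Theorem 3, proved in Section 5.

It remains to check that $\rho_n^{\,n-1}\ge\frac12$. This is an equality for $n=2$. Since $-x^{-2}\log\cos x$ increases on $(0,\pi/2)$, comparison with $x=\pi/4$ gives, for $n\ge3$,
$$-\log\rho_n\le\frac{8\log2}{(n+1)^2}\le\frac{\log2}{n-1}.$$
The last inequality is equivalent to $(n-3)^2\ge0$. ∎

## 4. Proof of Theorem 2

Let $f=C/B$. Since $B$ is an open map, every point where $|B|=r$ is a limit of points of $\Omega^B_r$. Hence $|f|\le1$ at such points. Also $|f|=1$ on $\mathbb T$. By the maximum principle, $|f|\le1$ on $\{r\le|B|\le1\}$, which contains an annulus $1-\varepsilon\le|z|\le1$.

On $\mathbb T$ the function $zf'/f$ is real, because $|f|=1$ there. It equals the outward radial derivative of $\log|f|$, so it is nonnegative. By the argument principle its mean is $\deg C-\deg B\le0$. Thus $f'=0$ on $\mathbb T$, and $f$ is constant. ∎

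## 5. Proof of Theorem 3

After a rotation, we may take $\Theta=b_t^n$ with $0\le t<1$. We find a chord as in the Lemma in every direction, and then fit a disk between these chords. The trigonometric parametrization is of Kac–Murdock–Szegő type; compare [Ga].

Since $x\cot x$ decreases on $(0,\pi)$, logarithmic differentiation shows that
$$\frac{\sin k\alpha}{\sin n\alpha}\ \text{ is positive and increasing on }0<\alpha<\frac\pi n\qquad(1\le k<n). \tag{6}$$

**The chords.** For $0<\alpha<\pi/n$, put $\beta=\pi-n\alpha$ and $h=\cos\beta=-\cos n\alpha$. As $\alpha$ increases, $h$ increases from $-1$ to $1$. Define
$$G(h)=2h-(1-t^2)\frac{\sin(n-1)\alpha}{\sin\alpha}=2h-(1-t^2)\sum_{j=0}^{n-2}\cos\big((n-2-2j)\alpha\big) .$$
We have $\frac{d}{dh}(-\cos k\alpha)=\frac{k\sin k\alpha}{n\sin n\alpha}$, so $G$ is strictly increasing and convex by (6). Its limit at $-1$ is less than $-2$, and its limit at $1$ is $1+t^2>2t$. So for every real $\theta$ we can define
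$$h_\theta=G^{-1}(2t\cos\theta).$$

Take the corresponding $\alpha,\beta$, and put $u=e^{i(\theta-\beta)}$ and $v=e^{i(\theta+\beta)}$. Then $b_t(v)/b_t(u)=E/\bar E$, where
$$E=e^{i\beta}(1-t\bar v)(1-tu)=e^{i\beta}-2t\cos\theta+t^2e^{-i\beta}.$$
Substituting $2t\cos\theta=G(h_\theta)$ gives
$$E=(1-t^2)(\cot\alpha+i)\sin n\alpha,$$
so $\arg E=\alpha$. Therefore $F(v)/F(u)=e^{2i(\beta+n\alpha)}=1$. By the Lemma, $W$ meets the line $\operatorname{Re}(e^{-i\theta}z)=h_\theta$. Since $G^{-1}$ is concave,
$$\max_{w\in W}\operatorname{Re}(e^{-i\theta}w)\ \ge\ h_\theta\ \ge\ \frac{1+\cos\theta}2\,h_0+\frac{1-\cos\theta}2\,h_\pi. \tag{7}$$

**The two vertical chords.** Let $\alpha_+$ and $\alpha_-$ be the values of $\alpha$ for $\theta=0$ and $\theta=\pi$. In these cases $E=(e^{i\beta/2}\mp te^{-i\beta/2})^2$, so $\tan\frac\alpha2=\frac{1\pm t}{1\mp t}\tan\frac\beta2$. Put
$$L(x)=\log\tan\tfrac x2=\operatorname{artanh}(-\cos x),\qquad 0<x<\pi.$$
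Since $L(\beta)=-L(n\alpha)$, we obtain
$$L(\alpha_\pm)+L(n\alpha_\pm)=\pm\log\frac{1+t}{1-t}. \tag{8}$$

As a function of $L(\alpha)$, the quantity $L(\alpha)+L(n\alpha)$ has derivative $1+n\sin\alpha/\sin n\alpha$. So it is increasing and convex by (6). It vanishes at $\alpha=\pi/(n+1)$, and its two values in (8) have mean zero. Hence $L(\alpha_+)+L(\alpha_-)\le2L(\frac\pi{n+1})$. Using (8) again,
$$\operatorname{artanh}h_0+\operatorname{artanh}h_\pi=-L(\alpha_+)-L(\alpha_-)\ge2\operatorname{artanh}\rho_n. \tag{9}$$

**The disk.** By (9), $-h_\pi<h_0$. The right side of (7) is the support function of the disk with diameter $[-h_\pi,h_0]$. Since $W$ is compact and convex, it contains this disk. The pseudohyperbolic radius $r$ of the disk satisfies $2\operatorname{artanh}r=\operatorname{artanh}h_0+\operatorname{artanh}h_\pi$. So $r\ge\rho_n$ by (9). ∎

This completes the proofs of Theorems 1–3.

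## 6. The inequality in all cases

We now prove Theorem 4. We write down a family of polynomials whose zeros lie in $W$, and bound the energy of their average zero distribution. Step 1 is a form of the classical fact that Ritz values lie in the numerical range. Step 3 is a standard energy comparison (see [ST]), which we prove in full.

Put $m=n-1$ and $\gamma=P(0)$. For $\lambda\in\mathbb T$ define
$$p=\frac{P-\gamma Q}{z},\qquad q=Q-\bar\gamma P,\qquad d=\frac{p(0)P-\gamma p}{z},\qquad R_\lambda=2p+\lambda q+\bar\lambda d .$$
These are polynomials of degree at most $m$. For such a polynomial write $R^*(z)=z^m\overline{R(1/\bar z)}$. Then
$$p^*=q,\qquad d^*=\overline{p(0)}\,Q-\bar\gamma zq,\qquad q(0)=1-|\gamma|^2 .$$
By Rouché's theorem, $p$ has $m$ zeros in $\mathbb D$. So $p/q$ is a Blaschke product, and $|p|<|q|$ in $\mathbb D$.

**Step 1: $R_\lambda$ has degree $m$, and its zeros lie in $W$.**

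Let $N=q+\bar\lambda p$, which has no zeros in $\mathbb D$, and let $\xi=N/Q\in K_\Theta$. Since $q/Q=1-\bar\gamma\Theta$ and $p/Q=(\Theta-\gamma)/z$,
$$\langle f,\xi\rangle=f(0)+\lambda\langle zf,\Theta\rangle\qquad(f\in K_\Theta).$$
For $\sigma\in\mathbb C$ put
$$f_\sigma=\frac{P(\sigma)\xi-N(\sigma)\Theta}{\sigma-z}\in K_\Theta .$$
This function is nonzero, because $\xi\perp\Theta$ and $P,N$ have no common zero. From the definition and the identity $q(0)P-\gamma q=zp$,
$$(\sigma-S)f_\sigma=P(\sigma)\xi,\qquad\langle zf_\sigma,\Theta\rangle=N(\sigma),\qquad f_\sigma(0)=p(\sigma)+\bar\lambda d(\sigma).$$
Hence $\langle f_\sigma,\xi\rangle=R_\lambda(\sigma)$. If $R_\lambda(\sigma)=0$, then $\langle(\sigma-S)f_\sigma,f_\sigma\rangle=0$, so $\sigma\in W$. The degree is $m$ because
$$R_\lambda(\sigma)=P(\sigma)\langle(\sigma-S)^{-1}\xi,\xi\rangle\sim\|\xi\|^2\sigma^m\qquad(\sigma\to\infty).$$

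**Step 2: an energy bound.**

For finite positive measures with compact support in $\mathbb D$, put
$$U^\mu(z)=-\int\log|b_w(z)|\,d\mu(w),\qquad I(\mu,\tau)=\int U^\mu\,d\tau=I(\tau,\mu).$$
Let $\mu$ be the mean over $\lambda$ of the counting measure of the zeros of $R_\lambda$. Let $\nu$ be the counting measure of the zeros of $p$. Both have mass $m$, and $\mu$ is supported in $W$. We claim that
$$I(\mu,\mu)\le m\log2. \tag{10}$$

Since $|R_\lambda|=|q+2\bar\lambda p+\bar\lambda^2d|$, the sub-mean value inequality in $\bar\lambda$ gives $\mathbb E\log|R_\lambda|\ge\log|q|$. So for $z\in\mathbb D$,
$$U^\mu(z)=\mathbb E\log\left|\frac{R_\lambda^*(z)}{R_\lambda(z)}\right|\le\mathbb E\log\left|\frac{R^*_\lambda(z)}{q(z)}\right|=:H(z).$$
Factoring $R_\lambda^*$ and $q=p^*$ shows that
$$H(z)=\text{const}+\int\log|1-\bar wz|\,d(\mu-\nu)(w).$$
As $\mu-\nu$ has total mass zero, expanding the logarithm gives
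$$\int H\,d(\mu-\nu)=-\sum_{j\ge1}\frac1j\left|\int z^j\,d(\mu-\nu)\right|^2\le0 .$$
Thus $I(\mu,\mu)\le\int H\,d\mu\le\int H\,d\nu$.

At a zero $z$ of $p$ we have $P(z)=\gamma Q(z)$, so $q(z)=q(0)Q(z)$. Therefore
$$\frac{R_\lambda^*(z)}{q(z)}=2+\lambda\left(\frac{\overline{p(0)}}{q(0)}-\bar\gamma z\right).$$
The bracket has modulus less than $2$, so $H(z)=\log2$ by the mean value property. This proves (10).

**Step 3: comparison with $B$.**

Let $k=\deg B$, and suppose that $|B|\le r$ on $W$, where $0<r<1$. Let $\tau$ be the mean over $\lambda$ of the counting measure of the $k$ zeros of the Blaschke product $b_{r\lambda}\circ B$. It is supported in $\{|B|=r\}$. By (4) and the symmetry of (3),
$$U^\tau=-\mathbb E\log|b_{r\lambda}\circ B|=-\log\max(r,|B|).$$
This equals $\ell:=\log(1/r)$ on the supports of both $\mu$ and $\tau$. Hence $I(\mu,\tau)=m\ell$ and $I(\tau,\tau)=k\ell$.

The pairing $I$ satisfies the Cauchy–Schwarz inequality. Indeed,
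$$-\log|b_w(z)|=\sum_{j\ge1}\frac{(1-|b_w(z)|^2)^j}{2j}.$$
Each term is a nonnegative continuous kernel, and is positive semidefinite by (3) and the Schur product theorem. So, by (10),
$$m^2\ell^2\le I(\mu,\mu)\,I(\tau,\tau)\le mk\ell\log2 .$$
Thus $\ell\le(k/m)\log2$, that is, $r\ge2^{-k/(n-1)}$. ∎
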